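\documentclass[aps,amssymb]{revtex4}
\usepackage{amsmath}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\nn{\nonumber}
\def\p{\partial}
\def\G{\Gamma}
\def\k{\kappa}
\def\al{\alpha}
\def\vp{\varphi}
\def\vt{\vartheta}
\def\e{\varepsilon}
\def\I{\mathrm{i}}
\def\Imag{\mathrm{Im}\,}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cH{\mathcal{H}}
\def\cG{\mathcal{G}}

\begin{document}

\title{The chiral six--point correlation function at arbitrary bulk weight, and its hidden symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the null-state equations of the chiral six-point function
\be \nn
C(z)=\langle \phi_{1,2}\phi_{1,2}\,\Phi_h(z,\bar z)\,\phi_{1,2}\phi_{1,2}\rangle
\ee
in a rectangle, for every SLE parameter $\k>0$ and every weight $h$ of the spinless bulk operator. Simmons and Kleban treated the single weight $h_{1/2,0}$. They found Appell functions that depend on only one coordinate of $z=x+\I y$, and attributed this to an unknown symmetry. We show that for all $h$ the solutions are single integrals of a Gauss hypergeometric function against a kernel that does not involve $h$, and we settle their completeness by evaluating the Wronskian. The integrals are series of Appell functions, which terminate exactly when $h=h_{1/2,0},h_{3/2,0},h_{5/2,0},\ldots$

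The unknown symmetry turns out to be the translation invariance of a five-point function, carried over by $D_4$ triality. The integral formula also survives when the bulk operator is replaced by a hole. It then builds the four-point blocks of $\phi_{1,2}$ on an annulus or torus out of the two-point blocks.
\end{abstract}
\maketitle

\section{Introduction}

Null states turn the correlation functions of conformal field theory (CFT) into solutions of linear differential equations \cite{BPZ}. With six chiral operators these equations have three independent variables, and they can seldom be reduced to classical special functions.

This paper carries out such a reduction for
\be \label{cf}
C(z)=\langle \phi^c_{1,2}(0)\phi^c_{1,2}(\I)\,\Phi_h(z,\bar z)\,\phi^c_{1,2}(R)\phi^c_{1,2}(R+\I)\rangle_{\cal R}\;,
\ee
where ${\cal R}=\{x+\I y\,|\,0<x<R,\ 0<y<1\}$, the $\phi^c_{1,2}$ are corner operators, and $\Phi_h$ is a primary operator with $h=\bar h$ arbitrary. In terms of the Schramm-Loewner Evolution (SLE) parameter $\k$, our notation is
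\be \label{dims}
g=\frac4\k\;,\qquad h_{r,s}=\frac{(r-sg)^2-(1-g)^2}{4g}\;,\qquad h_{1,2}=\frac{3g-2}{4}\;,\qquad h_{1,3}=2g-1\;.
\ee
We always write $h=h_{r,0}$, with $r$ a complex number defined up to sign.

In the usual loop model interpretation, $\Phi_h$ gives weight $2\cos\pi r$ to each loop around $z$. The value $r=1/2$ describes cluster densities \cite{SZK,SKFZ}, $r=3/2$ is the subleading magnetic operator, and $r=g$ and $2g$ describe hulls and pinch points.

Simmons and Kleban \cite{SK} solved the case $r=1/2$. They wrote $C=fF$ with an explicit prefactor $f$, found that $\p_x\p_yF=0$, and expressed $F$ through Appell functions. They also showed that this separation fails for every other $h$, and left its origin open. For general $h$, the Coulomb gas gives solutions as double integrals \cite{DF,Zhang}. Huang and Wu \cite{HW} recently proved that the solution space is six-dimensional for all real $h$, but their general solutions are not explicit.

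Here we find the solutions for all $h$ and $\k$. The new step is to use half-sums of the boundary angles seen from $z$ as coordinates. They separate the equations into a part that is independent of $h$ and one hypergeometric equation. Let $m$ be the elliptic parameter of the rectangle, so that $R=K(m)/K'$ with $K'=K(1-m)$, and put
\be \label{XY}
X=\mathrm{sn}(2K'x|m)^{-2}\;,\qquad Y=\mathrm{sn}(2\I K'y|m)^{-2}\;,\qquad S=X-Y\;.
\ee
Then $C=fF$, with $f$ again explicit, and the solutions take the form
\be \label{main}
F=\frac{S^{\,g-1/2}}{\G(1-g)}\int |u(u-m)(u-1)|^{-g}\;\vp\!\left(\frac{u-Y}{X-Y}\right)du\;.
\ee
The integral joins two consecutive points among $Y<0<m<1<X$, and $\vp$ is a solution of
\be \label{ode}
t(1-t)\,\vp''+\left(\tfrac32-g\right)(1-2t)\,\vp'+4gh\,\vp=0\;.
\ee
Six of these integrals form a basis unless $h$ is one of $h_{1,2},h_{2,2},h_{3,2},\ldots$, and at those weights their $h$--derivatives supply the missing solutions. Equation (\ref{main}) yields finite Appell function formulas for an infinite sequence of weights, of which $h_{1/2,0}$ is the first. The same coordinates explain the symmetry observed in \cite{SK}, and they extend to the annulus.

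Section \ref{Th} contains the derivations. Subsection \ref{Red} reduces the differential equations and subsection \ref{Sol} solves them. Subsection \ref{Rec} passes to the rectangle, subsection \ref{Tri} identifies the symmetry, and subsection \ref{Ann} treats the annulus. Section \ref{Conc} collects the results and compares them with other work. Appendix \ref{AppW} evaluates the Wronskian, and Appendix \ref{AppT} proves the theta function relations needed for the annulus.

\section{Theory} \label{Th}

\subsection{Reducing the differential equations} \label{Red}

We first work in the unit disc, with $\Phi_h$ at the center and $n$ operators $\phi_{1,2}$ at the points $\exp(\I\theta_j)$, where $\theta_1<\dots<\theta_n<\theta_1+2\pi$. Both $n=2$ and $n=4$ will be needed. Call the correlation function $Z(\theta)$, and let $\theta_{ij}=\theta_i-\theta_j$. The null states and rotation invariance give \cite{Cardy,HW}
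\be \label{bpz}
\frac1g\,\p_{\theta_j}^2Z+\sum_{i\ne j}\left[\frac12\cot\frac{\theta_{ij}}2\;\p_{\theta_i}-\frac{h_{1,2}}{4\sin^2(\theta_{ij}/2)}\right]Z=(h_{0,1/2}-h)Z\;,\qquad \sum_j\p_{\theta_j}Z=0\;.
\ee
The sum of the second-order equations is elliptic, so all solutions are analytic.

Set $Z=\Delta^{g/2}\Psi$ with $\Delta=\prod_{i<j}\sin(\theta_{ji}/2)$. The function $\Delta^{g/2}$ is the well-known solution of (\ref{bpz}) with $h=h_{0,n/2}$ \cite{Cardy,HW}. Hence
\be \label{Lj}
\cL_j\Psi:=\p_{\theta_j}^2\Psi+\frac g2\sum_{i\neq j}\cot\frac{\theta_{ji}}2\,(\p_{\theta_j}-\p_{\theta_i})\Psi=\frac14\left(\frac{n^2g^2}{4}-r^2\right)\Psi\;.
\ee

For $n=2$, put $t=\sin^2(\theta_{21}/4)$, $\Psi=\chi(t)$ and $p(t)=t(1-t)$. Then (\ref{Lj}) is the hypergeometric equation
\be \label{G}
\cG\chi:=p\,\chi''+\left(g+\tfrac12\right)p'\chi'=(g^2-r^2)\chi\;,
\ee
which becomes (\ref{ode}) on setting $\vp=p^{\,g-1/2}\chi$.

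For $n=4$ we introduce
\be \label{alpha}
\al_1=\frac{-\theta_1+\theta_2+\theta_3-\theta_4}2\;,\quad
\al_2=\frac{-\theta_1+\theta_2-\theta_3+\theta_4}2\;,\quad
\al_3=\frac{-\theta_1-\theta_2+\theta_3+\theta_4}2\;,\qquad e_i=\sin^2\frac{\al_i}2\;.
\ee
The $\al_i$ are orthonormal coordinates transverse to rigid rotations, and they realize the isomorphism of root systems $A_3\cong D_3$:
\be \label{roots}
\theta_{21},\,\theta_{43}=\al_2\pm\al_1\;,\qquad \theta_{31},\,\theta_{42}=\al_3\pm\al_1\;,\qquad \theta_{41},\,\theta_{32}=\al_3\pm\al_2\;.
\ee
The derivatives obey the same relations, for example $\p_{\theta_2}-\p_{\theta_1}=\p_{\al_2}+\p_{\al_1}$. Also
\be \label{eij}
e_{ij}:=e_i-e_j=\sin\frac{\al_i+\al_j}2\,\sin\frac{\al_i-\al_j}2\;,\qquad \Delta=e_{21}e_{31}e_{32}\;.
\ee

The first-order term of (\ref{Lj}) that belongs to a pair $\{i,j\}$ is the same in $\cL_i$ and $\cL_j$. Only two pairs therefore survive in
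\be \label{diff}
\cL_1+\cL_2-\cL_3-\cL_4=2\p_{\al_1}\p_{\al_2}+g\cot\frac{\al_1+\al_2}2\,(\p_{\al_1}+\p_{\al_2})-g\cot\frac{\al_1-\al_2}2\,(\p_{\al_1}-\p_{\al_2})\;.
\ee
The other two ways of splitting the four operators into pairs give the same expression in $(\al_1,\al_3)$ and in $(\al_2,\al_3)$. Combining the cotangents by means of (\ref{eij}), we see that (\ref{Lj}) is equivalent to
\begin{align}
\p_{\al_i}\p_{\al_j}\Psi&=\frac{g}{2e_{ij}}\left(\sin\al_j\,\p_{\al_i}-\sin\al_i\,\p_{\al_j}\right)\Psi\qquad(i\ne j)\;, \label{mixed}\\
\cH\Psi:=\sum_j\cL_j\Psi&=\sum_i\p_{\al_i}^2\Psi+g\sum_{i\ne j}\frac{\sin\al_i}{e_{ij}}\,\p_{\al_i}\Psi=(4g^2-r^2)\Psi\;. \label{H}
\end{align}

These equations close on the vector
\be \label{jet}
\mathbf J=\left(\Psi,\ \p_{\al_1}\Psi,\ \p_{\al_2}\Psi,\ \p_{\al_3}\Psi,\ \p_{\al_1}^2\Psi,\ \p_{\al_2}^2\Psi\right)\;.
\ee
Indeed, (\ref{mixed}), its first derivatives and (\ref{H}) express $\p_{\al_3}\mathbf J$ linearly in $\mathbf J$. For the directions $\al_1$ and $\al_2$, one first uses (\ref{H}) to trade the corresponding second derivative for $\p^2_{\al_3}\Psi$. The resulting first-order system is polynomial in $h$ and analytic on the whole configuration space, which is convex. So there are at most six independent solutions, and each local solution continues to all configurations. We may thus restrict attention to $0<\al_1<\al_2<\al_3<\pi$, where $0<e_1<e_2<e_3<1$.

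The diagonal entries of the system in the direction $\al_3$ are $g\sin\al_3/(2e_{i3})$, twice for each of $i=1,2$, and $-g\sin\al_3\,(e_{31}^{-1}+e_{32}^{-1})$. Their sum is $-4g\,\p_{\al_3}\log\Delta$. The other directions are alike, because the trade just described changes a determinant at most by a sign. Consequently the Wronskian of any six solutions, meaning the determinant of their vectors $\mathbf J$, is
\be \label{Wform}
W=\mathrm{const}\times\Delta^{-4g}\;.
\ee

Finally, let $\p_i=\p/\p e_i$. Since $\p_{\al_i}=p(e_i)^{1/2}\p_i$, (\ref{mixed}) is the Euler--Poisson--Darboux (EPD) system
\be \label{EPD}
e_{ij}\,\p_i\p_j\Psi=g\,(\p_i-\p_j)\Psi\;,
\ee
which does not contain $h$. The remaining operator is
\be \label{He}
\cH=\sum_i\Big[\,p(e_i)\,\p_i^2+\tfrac12p'(e_i)\,\p_i+2g\sum_{j\ne i}\frac{p(e_i)}{e_{ij}}\,\p_i\Big]\;.
\ee

\subsection{Solution by a single integral} \label{Sol}

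Consider the kernel
\be
\cK(t)=\prod_{i=1}^3|t-e_i|^{-g}\;,
\ee
and let $b_i=1/(t-e_i)$, so that $\p_i\cK=gb_i\cK$. Because $b_i-b_j=e_{ij}b_ib_j$, the kernel satisfies (\ref{EPD}) for each $t$. Next,
\be \nn
\frac{\cH\cK}{\cK}=g(g+1)\sum_ip(e_i)b_i^2+\frac g2\sum_ip'(e_i)b_i+2g^2\sum_{i<j}\frac{p(e_i)b_i-p(e_j)b_j}{e_{ij}}\;.
\ee
Insert $p(e_i)=p-p'/b_i-1/b_i^2$ and $p'(e_i)=p'+2/b_i$, where $p$ and $p'$ are evaluated at $t$. Each fraction in the last sum becomes $p\,b_ib_j+1$, and the right side becomes
\be \nn
p\,\Big[g(g+1)\sum_ib_i^2+2g^2\sum_{i<j}b_ib_j\Big]-g\left(g+\tfrac12\right)p'\sum_ib_i+3g^2\;.
\ee
In other words
\be \label{kernel}
\cH\cK=(\cG+3g^2)\,\cK\;,
\ee
with $\cG$ acting on $t$. Now $\cG$ is formally self-adjoint for the weight $p^{\,g-1/2}$. If $\chi$ solves (\ref{G}) and $\vp=p^{\,g-1/2}\chi$, it follows that
\be \label{total}
(\cH-4g^2+r^2)\,\cK\vp=\p_t\left[p^{\,g+1/2}\left(\chi\,\p_t\cK-\chi'\cK\right)\right]\;.
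\ee

Put $e_0=0$ and $e_4=1$, and define
\be \label{Ia}
I_a[\vp]=\frac1{\G(1-g)}\int_{e_a}^{e_{a+1}}\cK(t)\,\vp(t)\,dt\;,\qquad a=0,1,2,3\;.
\ee
For $g\ge1$ these are defined by analytic continuation in $g$. The endpoints $e_1,e_2,e_3$ produce at most simple poles, at the positive integers, and the gamma function cancels them.

When $g$ is not an integer, the end of the path at $e_1$, $e_2$ or $e_3$ may be replaced by a multiple of a small circle around that point. One can then differentiate under the integral, and (\ref{total}) leaves no boundary term there. At $t=0$ or $1$ the boundary term vanishes provided $\chi$ is analytic at that point. The solutions of (\ref{ode}) with this property are, respectively,
\be \label{P}
\vp_0(t)=P_{g-1/2}(t)\;,\quad \vp_1(t)=P_{g-1/2}(1-t)\;,\qquad
P_\nu(t):=\frac{t^\nu}{\G(1+\nu)}\,{}_2F_1\!\left(\tfrac12-r,\tfrac12+r;1+\nu\,\big|\,t\right)\;.
\ee
Integer $g$ follows by continuity. Let $\vp$ and $\tilde\vp$ be any two solutions of (\ref{ode}), and define the constant $\omega$ by $\vp\tilde\vp'-\vp'\tilde\vp=\omega\,p^{\,g-3/2}$. We have shown that
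\be \label{six}
I_0[\vp_0]\;,\quad I_1[\vp]\;,\quad I_1[\tilde\vp]\;,\quad I_2[\vp]\;,\quad I_2[\tilde\vp]\;,\quad I_3[\vp_1]
\ee
solve (\ref{Lj}) for all $\k>0$ and all $h$.

Appendix \ref{AppW} determines the constant in (\ref{Wform}) for these six functions:
\be \label{W}
W=\pm\frac{\omega^2\,\Delta^{-4g}}{\G(1-2g+r)\,\G(1-2g-r)}\;.
\ee
The gamma functions have poles when $\pm r=j-2g$ with $j$ a positive integer, that is, when $h=h_{j,2}$. This gives our main result. {\it For every $\k>0$ and independent $\vp,\tilde\vp$, the six integrals (\ref{six}) are a basis of the solution space if and only if $h\notin\{h_{1,2},h_{2,2},h_{3,2},\ldots\}$.}

The excluded weights are covered as well. Fix $\vp$ and $\tilde\vp$ by $h$--independent initial data at $t=1/2$, and let $M(\al)$ be the matrix whose columns are the six vectors $\mathbf J$. It is entire in $h$. Choose a base point $\al^0$. For $h\neq h_{j,2}$, the product $M(\al)M(\al^0)^{-1}$ is the transport matrix of the first-order system along the segment from $\al^0$ to $\al$. That matrix is entire in $h$ and equals the identity at $\al^0$, so its first row is a basis of solutions at $h=h_{j,2}$ too. By (\ref{W}), $M(\al^0)^{-1}$ has a pole of order at most two there. Taking the constant term of the Laurent expansion, we conclude that {\it at $h=h_{j,2}$ every solution is a linear combination of the integrals (\ref{six}) and their first two $h$--derivatives.} These derivatives act only on the hypergeometric function in the integrand.

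\subsection{Prefactor and Appell functions in the rectangle} \label{Rec}

As in \cite{SK}, the map $w=m\,\mathrm{sn}(K'z|m)^2$ takes ${\cal R}$ to the upper half plane, and the corners to $(u_1,u_2,u_3,u_4)=(0,m,1,\infty)$. The further map $u\mapsto(u-w)/(u-\bar w)$ leads to the disc, with $\theta_j=2\arg(w-u_j)$. The region $0<\al_1$, $\al_3<\pi$ is the quarter $y<1/2$, $x<R/2$ of the rectangle, since $2\al_1=\theta_{21}-\theta_{43}$ and $2\al_3-2\pi=\theta_{32}-(2\pi-\theta_{41})$ compare the harmonic measures of opposite sides.

We have $\sin(\theta_{ji}/2)=(u_j-u_i)\,\Imag w/|(w-u_i)(w-u_j)|$. Thus (\ref{roots}) and (\ref{eij}) give
\be \label{e31}
e_{31}=\frac{(\Imag w)^2}{|w(w-m)(w-1)|}\;,\qquad e_{21}=m\,e_{31}\;.
\ee
Let $s,c,d$ stand for sn, cn, dn at $K'z$. Then $(w-m)(w-1)/w=(cd/s)^2$, so $\exp(\I\al_1)=-\bar scd/(s\bar c\bar d)$, and
\be \nn
e_1=\frac{(s\bar c\bar d+\bar scd)^2}{4|scd|^2}\;,\qquad 1-e_1=-\frac{(s\bar c\bar d-\bar scd)^2}{4|scd|^2}\;,\qquad e_{31}=-\frac{(s^2-\bar s^2)^2}{4|scd|^2}\;.
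\ee
The addition theorem $\mathrm{sn}(K'z\pm K'\bar z)=(s^2-\bar s^2)/(s\bar c\bar d\mp\bar scd)$ \cite{WW} now shows that the variables (\ref{XY}) are $X=(1-e_1)/e_{31}$ and $Y=-e_1/e_{31}$. Therefore
\be \label{eXY}
e_i=\frac{u_i-Y}{S}\;,\qquad 1-e_i=\frac{X-u_i}{S}\qquad(i=1,2,3)\;,\qquad \Delta=\frac{m(1-m)}{S^3}\;.
\ee

We next collect the covariance factors. The derivative of the map to the disc has modulus $1/(2\,\Imag w)$ at $w$ and $2\,\Imag w/|w-u_j|^2$ at $u_j$. By (\ref{e31}), $|w'(z)|=2K'S^{1/2}\,\Imag w$, so the bulk operator contributes $(K'^2S)^h$. The corner operators are defined by $\phi^c_{1,2}(z_c)=\lim_{\e\to0}(2\e)^{-h_{1,2}}\phi_{1,2}(z_c+\e)$ \cite{SK}. At distance $\e$ from the four corners, $w$ (or $1/w$ at the last) is displaced by $K'^2\e^2$ times $m$, $m(1-m)$, $1-m$ and $1$. Together the corners therefore contribute $[4K'^4m(1-m)/S]^{2h_{1,2}}$. Defining $F$ by
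\be \label{PsiF}
\Psi=S^{\gamma}F\;,\qquad \gamma=2g-\tfrac12\;,
\ee
we obtain $C=fF$ with
\be \label{f}
f=16^{h_{1,2}}\,(K')^{8h_{1,2}+2h}\,[m(1-m)]^{h_{1,3}}\,S^{\,h-h_{1,3}/2}\;.
\ee
For $h=h_{1/2,0}$ this is the prefactor of \cite{SK}, up to a constant times $[m(1-m)]^{2/\k}$. The substitution $t=(u-Y)/S$ turns (\ref{Ia}) into (\ref{main}).

We can now see what replaces $\p_x\p_yF=0$. At fixed $m$, (\ref{eXY}) gives
\be \nn
S(\p_X-\p_Y)=N:=\sum_ip'(e_i)\,\p_i\;,\qquad S^2\p_X\p_Y=N+\sum_{i,j}e_i(1-e_j)\,\p_i\p_j\;.
\ee
Remove the mixed derivatives with (\ref{EPD}), and use $e_i+e_j-2e_ie_j=2p(e_i)-e_{ij}\,p'(e_i)$. The double sum becomes $\cH-(2g+\frac12)N$. On solutions of (\ref{EPD}) we thus have $\cH=S^2\p_X\p_Y+\gamma S(\p_X-\p_Y)$, and so $\cH(S^\gamma F)=S^\gamma\left[S^2\p_X\p_Y+\gamma(\gamma+1)\right]F$. Since $\gamma(\gamma+1)=4g^2-\frac14$, equation (\ref{H}) is equivalent, given (\ref{EPD}), to
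\be \label{wave}
\p_X\p_YF=\frac{\frac14-r^2}{(X-Y)^2}\,F=\frac{16}{\k}\,\frac{h_{1/2,0}-h}{(X-Y)^2}\,F\;.
\ee

This also sharpens the uniqueness statement in Appendix B of \cite{SK}, which concerned the separation of all solutions at once. Suppose that just two nonzero solutions satisfy $\tilde F=\lambda(X,m)F$, with $\p_X\lambda\not\equiv0$. Then (\ref{wave}) gives $\p_X\lambda\,\p_YF=0$. Hence $\p_YF=0$, and $r^2=1/4$. {\it Unless $h=h_{1/2,0}$, no ratio of two solutions depends on $x$ without depending on $y$.}

The Appell functions, on the other hand, persist for all $h$. Take $\vp=\vp_1$ in (\ref{main}). The Gauss series in $1-t$ converges uniformly on a complex neighborhood of $[e_1,1]$, so it may be integrated term by term. For $a=1,2,3$ the result is
\be \label{series}
F^{(a)}=\sum_{j=0}^\infty\frac{(\frac12-r)_j(\frac12+r)_j}{j!}\;\frac{A^{(a)}_j(X,m)}{(X-Y)^j}\;,\qquad
A_j^{(a)}=\int\frac{|u(u-m)(u-1)|^{-g}\,(X-u)^{\nu}}{\G(1-g)\,\G(1+\nu)}\,du\;.
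\ee
Here $\nu=g-\frac12+j$, and the three intervals are $(0,m)$, $(m,1)$ and $(1,X)$. The $A_j^{(a)}$ depend on neither $y$ nor $h$. The respective substitutions $u=m\tau$, $u=m/(1-(1-m)\tau)$ and $u=X-(X-1)\tau$ bring them to the Euler integral of the first Appell function:
\begin{align}
A^{(1)}_j&=\frac{\G(1-g)\,m^{1-2g}X^\nu}{\G(2-2g)\,\G(1+\nu)}\;F_1\!\left(1-g;\,g,-\nu;\,2-2g\,\Big|\,m,\frac mX\right)\;, \label{A1}\\
A^{(2)}_j&=\frac{\G(1-g)\,[m(1-m)]^{1-2g}(X-m)^\nu}{\G(2-2g)\,\G(1+\nu)}\;F_1\!\left(1-g;\,2+\nu-3g,-\nu;\,2-2g\,\Big|\,1-m,\frac{(1-m)X}{X-m}\right)\;, \label{A2}\\
A^{(3)}_j&=\frac{(X-1)^{j+1/2}}{\G(j+\frac32)\,[X(X-m)]^{g}}\;F_1\!\left(1+\nu;\,g,g;\,j+\tfrac32\,\Big|\,\frac{X-1}X,\frac{X-1}{X-m}\right)\;. \label{A3}
\end{align}
All the arguments lie in $(0,1)$. When $2g$ is an integer, (\ref{A1}) and (\ref{A2}) are understood as limits in $g$.

Three more solutions come from $\vp_0$. They follow from (\ref{series}) by the replacement
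\be \label{swap}
(X,Y,m)\to(1-Y,\,1-X,\,1-m)\;,
\ee
which exchanges the roles of $x$ and $y$. For the pair $\vp_0,\vp_1$, (\ref{WP}) gives $\omega=-1/[\G(g+r)\G(g-r)]$. By (\ref{W}), the six series are thus a basis unless $h=h_{j,2}$ or $h=h_{1-j,1}$ for a positive integer $j$.

{\it The series (\ref{series}) terminate exactly when $h=h_{\ell+1/2,0}$ with $\ell=0,1,2,\ldots$, and they then consist of $\ell+1$ Appell functions.} These finite sums are a basis whenever $16/\k$ is not an integer, and in particular for percolation. The case $\ell=0$ is $F=A_0(X,m)$, the $y$--independent solution of \cite{SK}. The next case, for $\Phi_{3/2,0}$, is
\be
F=A_0(X,m)-\frac{2A_1(X,m)}{X-Y}\;.
\ee

The basis (\ref{six}) adds something even at $h=h_{1/2,0}$. For $\k=8$, equation (\ref{ode}) has the solutions $1$ and $\log[t/(1-t)]$. The first gives two functions (\ref{main}) of $m$ alone. These belong to both of the three-dimensional sectors of \cite{SK}, which therefore span only four dimensions. The logarithm gives the other two solutions.

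\subsection{The hidden symmetry} \label{Tri}

In this subsection $h=h_{1/2,0}$. By (\ref{eXY}), a change of $y$ at fixed $x$ and $m$ multiplies the three quantities $1-e_i$ by a common factor. From (\ref{PsiF}), $F$ is then independent of $y$ precisely when $\Psi$ is homogeneous of degree $-\gamma$ in the $1-e_i$. Such an $F$ satisfies (\ref{wave}) automatically. Moreover (\ref{EPD}) is unchanged by $e_i\to1-e_i$. The $y$--independent solutions are therefore exactly the functions
\be \label{U}
\Psi=U(1-e_1,1-e_2,1-e_3)\;,\qquad U\ \mbox{a solution of (\ref{EPD}), homogeneous of degree}\ -\gamma\;.
\ee

Compare this with the chiral five-point function $C_5(v)=\langle\phi_{1,2}(v_1)\cdots\phi_{1,2}(v_4)\,\phi_{1,3}(\infty)\rangle$. By this we mean any local holomorphic solution of
\be \label{five}
\frac1g\,\p_{v_j}^2C_5+\sum_{i\ne j}\left[\frac{\p_{v_i}}{v_i-v_j}-\frac{h_{1,2}}{(v_i-v_j)^2}\right]C_5=0\;,\qquad
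\sum_j\p_{v_j}C_5=0\;,\qquad\sum_jv_j\p_{v_j}C_5=(1-g)\,C_5\;,
\ee
where $1-g=h_{1,3}-4h_{1,2}$. The first two conditions are the small-angle limit of (\ref{bpz}), so the reduction of subsection \ref{Red} applies to them. Form $\beta_i$ from the $v_j$ just as $\al_i$ was formed from the $\theta_j$. Put $\tilde e_i=\beta_i^2/4$, $\tilde\p_i=\p/\p\tilde e_i$ and $C_5=\prod_{i<j}(v_j-v_i)^{g/2}\,U(\tilde e)$. Then $U$ obeys (\ref{EPD}) in the $\tilde e_i$, together with
\be \label{Hrat}
\sum_i\Big[\tilde e_i\tilde\p_i^2+\tfrac12\tilde\p_i+2g\sum_{j\ne i}\frac{\tilde e_i}{\tilde e_i-\tilde e_j}\,\tilde\p_i\Big]U=0\;.
\ee
The last condition in (\ref{five}) says that $U$ has degree $(1-4g)/2=-\gamma$ in the $\tilde e_i$. On solutions of (\ref{EPD}), the operator in (\ref{Hrat}) equals $(\sum_i\tilde\p_i)(\sum_j\tilde e_j\tilde\p_j+\gamma)$, as one sees by eliminating the mixed derivatives from this product. So (\ref{Hrat}) follows from the homogeneity. The functions $U$ that occur here are thus the same as those in (\ref{U}).

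To relate the positions in the two problems, let $\zeta_j=\exp(\I\theta_j/2)$ and $\Pi=\zeta_1\zeta_2\zeta_3\zeta_4$, and set $v_j=\eta_j^2$ with
\be \label{had}
\begin{pmatrix}\eta_1\\ \eta_2\\ \eta_3\\ \eta_4\end{pmatrix}
=\frac12\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix}
\begin{pmatrix}\zeta_1\\ \zeta_2\\ \zeta_3\\ \zeta_4\end{pmatrix}\;.
\ee
Expanding the squares gives
\be \label{beta}
-\beta_1=\zeta_2\zeta_3+\zeta_1\zeta_4\;,\quad-\beta_2=\zeta_2\zeta_4+\zeta_1\zeta_3\;,\quad-\beta_3=\zeta_3\zeta_4+\zeta_1\zeta_2\;,\qquad\mbox{so that}\quad \tilde e_i=\Pi\,(1-e_i)\;.
\ee
Hence $\Psi=\Pi^\gamma\,U(\tilde e)$, and $\Delta$ is a constant times $\Pi^{-3}\prod_{i<j}(v_j-v_i)$. Since $\gamma-3g/2=(g-1)/2$, we have proved the following. {\it For every $\k>0$, the formula}
\be \label{triality}
Z(\theta)=(\zeta_1\zeta_2\zeta_3\zeta_4)^{(g-1)/2}\,\big\langle\phi_{1,2}(\eta_1^2)\,\phi_{1,2}(\eta_2^2)\,\phi_{1,2}(\eta_3^2)\,\phi_{1,2}(\eta_4^2)\,\phi_{1,3}(\infty)\big\rangle
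\ee
{\it is a linear bijection from the five-point solutions onto the six-point solutions with $\p_yF=0$.}

A translation $v_j\to v_j+\mathrm{const}$ leaves $C_5$ and the $\tilde e_i$ unchanged. By (\ref{beta}) it only rescales the $1-e_i$, through $\Pi$. In the (complexified) rectangle it therefore changes $y$ and fixes $x$ and $m$. {\it The $y$--independence found in \cite{SK} is the translation invariance of the five-point function in (\ref{triality}).}

The sign change $\zeta_4\to-\zeta_4$ exchanges $e_i$ with $1-e_i$, and accounts in the same way for the $x$--independent solutions. Both this sign change and (\ref{had}) permute the linear forms $\pm\zeta_i\pm\zeta_j$, which are the roots of $D_4$. Modulo the Weyl group, they generate its triality group $S_3$. The five-point function and the two sectors of the six-point function are thus related in the same way as the vector and the two spinor representations of $so(8)$.

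\subsection{Replacing the bulk operator by a hole} \label{Ann}

The kernel $\cK$ does not depend on what is inserted at the center of the disc. This suggests removing a whole disc of radius $\exp(-L/2)$. The double of the resulting annulus is a torus with $q=\exp(-L)$. Let
\be
\vt(\theta)=2\sum_{l\ge0}(-1)^lq^{(l+1/2)^2/2}\sin\left(l+\tfrac12\right)\theta\;,\qquad \rho=\frac{\vt'}{\vt}\;,\qquad E(\theta)=\frac{\vt(\theta)}{\vt'(0)}\;.
\ee
After a factor depending only on $L$ is removed, the null-state equations for $n$ operators $\phi_{1,2}$ are \cite{EO}
\be \label{torus}
\frac1g\,\p_{\theta_j}^2Z_n+\sum_{i\ne j}\left[\rho(\theta_{ij})\,\p_{\theta_i}+h_{1,2}\,\rho'(\theta_{ij})\right]Z_n=\p_LZ_n\;,\qquad\sum_j\p_{\theta_j}Z_n=0\;.
\ee
Let $Z_2(\theta_{21},L)$ be an analytic solution for $n=2$, and put $\al_0=0$ and $\al_4=\pi$. Appendix \ref{AppT} shows that
\be \label{T}
T_a[Z_2]=\frac{\prod_{i<j}E(\theta_{ji})^{g/2}}{\G(1-g)}\int_{\al_a}^{\al_{a+1}}\frac{E(2\psi)^{3g/2}\;Z_2(2\psi,L)}{\prod_{i=1}^3|E(\psi+\al_i)\,E(\psi-\al_i)|^{g}}\;d\psi
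\ee
{\it solves (\ref{torus}) with $n=4$, for every $\k>0$.} For $a=1,2$ there is no condition on $Z_2$. For $a=0$ or $3$ we require $E^{-g/2}Z_2$ to be analytic at $\theta_{21}=0$ or $2\pi$, respectively.

This construction is complete in the following sense. A conformal block with internal weight $h$ is a solution of the form
\be \label{block}
Z_n=q^{\,h-h_{0,1/2}}\sum_{l\ge0}q^l\,Z_{n,l}(\theta)\;,
\ee
which we regard as a formal series. {\it If no $h+l$, with $l=0,1,2,\ldots$, is one of the weights $h_{j,2}$, $j\geq1$, then every solution (\ref{block}) with $n=4$ equals $\sum_{a=0}^3T_a[Z_2^{(a)}]$ for some solutions $Z_2^{(a)}$ of the same form.}

To prove this, note that the first nonzero coefficient $Z_{4,l}$ solves (\ref{bpz}) with weight $h+l$. By subsection \ref{Sol} it equals $\Delta^{g/2}\sum_aI_a[\vp^{(a)}]$, with $\vp^{(0)}\propto\vp_0$ and $\vp^{(3)}\propto\vp_1$. As $q\to0$ we have $E(\theta)\to2\sin(\theta/2)$, and with $t=\sin^2(\psi/2)$ the transform (\ref{T}) reduces to a nonzero multiple of $\Delta^{g/2}I_a$.

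Each $\vp^{(a)}$ corresponds to the leading term of a series solution for $n=2$. Indeed, the higher coefficients of $E^{-g/2}Z_2$ obey inhomogeneous versions of (\ref{G}), whose sources are built from earlier coefficients and polynomials in $t$. For $a=0$ they can be chosen analytic at $t=0$, because the leading coefficient in $\cG t^k=k(k+g-\frac12)t^{k-1}+O(t^k)$ is nonzero for $k\ge1$. The same holds at $t=1$ for $a=3$. Subtracting the four transforms from $Z_4$ removes its leading coefficient, and repeating this order by order proves the claim.

\section{Summary and discussion} \label{Conc}

\subsection{Summary}

For any bulk weight $h=h_{r,0}$ and any $\k=4/g>0$, the correlation function (\ref{cf}) is $C=fF$, with $f$ given in (\ref{f}). In the coordinates $X(x,m)$ and $Y(y,m)$ of (\ref{XY}), $F$ obeys (\ref{wave}),
$$\p_X\p_YF=\frac{\frac14-r^2}{(X-Y)^2}\,F\;.$$
The solutions of the full system are the integrals (\ref{main}),
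$$F=\frac{(X-Y)^{g-1/2}}{\G(1-g)}\int|u(u-m)(u-1)|^{-g}\;\vp\!\left(\frac{u-Y}{X-Y}\right)du\;.$$
Apart from an elementary factor, $\vp$ is the correlation function of the same bulk operator with only two boundary operators. The Wronskian (\ref{W}) shows that six such integrals are a basis except at $h=h_{j,2}$, where $h$--derivatives are also needed.

The integrals expand in the Appell functions (\ref{A1})--(\ref{A3}), and the expansion (\ref{series}) is finite exactly for half-integer $r$. At $r=1/2$ a single term remains. Its independence of $y$ is translation invariance, seen through the triality formula (\ref{triality}). Equation (\ref{T}) extends the passage from two to four boundary operators to the annulus and the torus.

As in \cite{SK}, these are statements about the null-state equations. We have not addressed the convergence of lattice models, nor which linear combination describes a given observable. The method rests on $A_3\cong D_3$, and so is particular to four boundary operators.

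\subsection{Related work}

Cardy \cite{Cardy} connected (\ref{bpz}) with the Calogero--Sutherland model. Zhang \cite{Zhang} constructed Coulomb gas solutions for any $n$. Huang and Wu \cite{HW} proved that, for even $n$ and real $h$, the solutions of (\ref{bpz}) form a space of dimension $\binom{n}{n/2}$. They too pass to a first-order system, and the count of six in subsection \ref{Sol} agrees with theirs.

Identities of the type (\ref{kernel}) are known as kernel functions for Calogero--Sutherland operators \cite{HL}. The elliptic identity (\ref{ellkernel}) is a gauge-transformed special case of Corollary 3.2 of Langmann and Takemura \cite{LT}, with three and one variables. Those authors also use such kernels as integral transforms. Their identities involve only the sum of the null-state operators. What we add is that, after (\ref{alpha}), the kernel satisfies each null-state equation separately, and that the resulting solutions are complete.

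Dub\'edat \cite{Dub} encountered Euler--Darboux equations in his study of commuting SLEs with boundary points only. That (\ref{wave}) has terminating solutions for half-integer $r$ is classical \cite{Darboux}.

The five-point function with $\phi_{1,3}$ appears in \cite{SZK} as the limit in which $z$ reaches an edge. There, the $y$--independence was observed in simulations and then assumed. For degenerate rectangles, the associated factorization formula was proved for percolation by Beliaev and Izyurov \cite{BI}. Cai \cite{Cai} proved its version with two boundary points for conformal loop ensembles with $4<\k<8$.

\appendix

\section{Evaluation of the Wronskian} \label{AppW}

Here we prove (\ref{W}). If $\vp$ and $\tilde\vp$ are fixed by initial data at $t=1/2$, both sides are analytic in $g$ for $\mathrm{Re}\,g>0$. We may therefore take $0<g<1/3$. The factors $1/\G(1-g)$ in (\ref{Ia}) are omitted until the end.

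Two smaller determinants are needed. First, $P_\nu(t)$ and $P_\nu(1-t)$ both solve $pP''+(1-\nu)p'P'=[(\nu-\frac12)^2-r^2]P$, so their Wronskian is a multiple of $p^{\nu-1}$. For $0<\nu<1$, letting $t\to0$ and using Gauss's value of ${}_2F_1$ at $1$ gives
\be \label{WP}
P_\nu(t)\,\p_tP_\nu(1-t)-P_\nu'(t)\,P_\nu(1-t)=-\frac{p^{\nu-1}}{\G(\frac12+\nu+r)\,\G(\frac12+\nu-r)}\;.
\ee
This extends analytically to all $\nu$.

Second, let $B_a=\int_{e_a}^{e_{a+1}}\cK\,dt$ for $a=1,2$. Then
\be \label{WB}
\det(\p_iB_a)_{i,a=1,2}=\pm\frac{\G(1-g)^3}{\G(1-3g)}\,\Delta^{-2g}\;.
\ee
This is a case of Varchenko's formula \cite{Var}, and it can be checked directly. The $B_a$ obey (\ref{EPD}) and are annihilated by $D=\p_1+\p_2+\p_3$. Thus $\p_3\p_1B_a=g\,(2\p_1B_a+\p_2B_a)/e_{13}$, and likewise with the indices permuted. Taking traces, as for (\ref{Wform}), gives the factor $\Delta^{-2g}$. As $e_{21}\to0$,
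\be \nn
B_1\sim\frac{\G(1-g)^2}{\G(2-2g)}\,e_{21}^{1-2g}e_{31}^{-g}\;,\qquad B_2=\frac{\G(1-2g)\G(1-g)}{\G(2-3g)}\,e_{31}^{1-3g}+O(e_{21}^{1-2g})\;,
\ee
and the Jacobian of these leading terms gives the constant.

We now turn to $W$. By (\ref{EPD}), $D\p_i\Psi$ differs from $\p_i^2\Psi$ by first derivatives. Row operations therefore give
\be \label{rows}
W=\pm\,p(e_1)^{3/2}p(e_2)^{3/2}p(e_3)^{1/2}\,\det\left(\Psi,\ D\Psi,\ \p_1\Psi,\ \p_2\Psi,\ D\p_1\Psi,\ D\p_2\Psi\right)\;,
\ee
where $\Psi$ runs over the six columns (\ref{six}). In view of (\ref{Wform}), it is enough to find the leading behavior when $e_i=t_0+\e\delta_i$ and $\e\to0$, with $t_0\in(0,1)$ and $\delta_1<\delta_2<\delta_3$ fixed.

Consider the integral of $\prod_i(e_i-t)^{-g}\vp_0(t)$ over a loop that starts and ends at $0$ and surrounds all three $e_i$ clockwise. It is analytic in the $e_i$ near $(t_0,t_0,t_0)$. Collapsing the loop gives $(1-\exp6\pi\I g)\,I_0[\vp_0]$ plus constant multiples of $I_1[\vp_0]$ and $I_2[\vp_0]$. We may assume $\omega\neq0$, since otherwise (\ref{W}) is trivial. Column operations then replace $I_0[\vp_0]$ by a function that is analytic near the diagonal. Its value on the diagonal, found by integrating (\ref{P}) term by term, is
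\be \nn
\int_0^{t_0}(t_0-t)^{-3g}\,\vp_0(t)\,dt=\G(1-3g)\,P_{1/2-2g}(t_0)\;.
\ee
In the same way $I_3[\vp_1]$ is replaced by an analytic function with diagonal value $\G(1-3g)P_{1/2-2g}(1-t_0)$. These two columns stay bounded. By (\ref{WP}), their minor in the first two rows tends to
\be \label{minor1}
-\frac{\G(1-3g)^2\;p(t_0)^{-1/2-2g}}{\G(1-2g+r)\,\G(1-2g-r)}\;.
\ee

For the other four columns, substitute $t=t_0+\e\tau$. This gives $DI_a[\vp]=I_a[\vp']$ and
\be \nn
I_a[\vp]=O(\e^{1-3g})\;,\qquad \p_iI_a[\vp]=\vp(t_0)\,\p_iB_a+O(\e^{1-3g})\;,
\ee
where $\p_iB_a$ is of order $\e^{-3g}$. The same estimates hold for $\vp'$, $\tilde\vp$ and $\tilde\vp'$. In the last four rows these columns thus form, to leading order, the Kronecker product of $(\p_iB_a)$ with the Wronskian matrix of $\vp,\tilde\vp$. By (\ref{WB}) its determinant is, up to sign,
\be \label{minor2}
\omega^2\,p(t_0)^{2g-3}\,\frac{\G(1-g)^6}{\G(1-3g)^2}\,\Delta^{-4g}\;.
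\ee

Every other term of the Laplace expansion is $O(\e^{1-12g})$, which is negligible beside $\Delta^{-4g}\propto\e^{-12g}$. Now multiply (\ref{minor1}) and (\ref{minor2}) by the factor $p(t_0)^{7/2}$ from (\ref{rows}) and by the omitted $\G(1-g)^{-6}$. All powers of $p(t_0)$, $\G(1-g)$ and $\G(1-3g)$ cancel, and (\ref{W}) remains.

\section{Theta function relations} \label{AppT}

Here we show that (\ref{T}) solves (\ref{torus}). Let $\sigma=\vt''/\vt=\rho'+\rho^2$ and $\sigma_0=\sigma(0)$. We use the heat equation $\p_L\log\vt=\sigma/2$, and the identity
\be \label{three}
2\left[\rho(a)\rho(b)+\rho(b)\rho(c)+\rho(c)\rho(a)\right]=\sigma_0-\sigma(a)-\sigma(b)-\sigma(c)\qquad(a+b+c=0)\;.
\ee
The latter restates the Weierstrass relation $[\zeta(a)+\zeta(b)+\zeta(c)]^2=\wp(a)+\wp(b)+\wp(c)$ \cite{WW}.

Put $Z_n=\prod_{i<j}\vt(\theta_{ji})^{g/2}\,\Psi$ in $g$ times (\ref{torus}), and abbreviate $\rho_{ij}=\rho(\theta_{ij})$ and $\sigma_{ij}=\sigma(\theta_{ij})$. The terms without derivatives of $\Psi$ add up to
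\be \nn
\frac{3g^2}4\sum_{i\ne j}\sigma_{ij}+\frac{g^2}2\sum_{i<l,\ i,l\ne j}\left(\rho_{ji}\rho_{jl}+\rho_{ij}\rho_{il}+\rho_{lj}\rho_{li}\right)-\frac{g^2}4\sum_{i<l}\sigma_{il}\;.
\ee
Applying (\ref{three}) to the middle sum, we find
\be \label{Lell}
\p_{\theta_j}^2\Psi+\sum_{i\ne j}\left[g\rho_{ji}\,(\p_{\theta_j}-\p_{\theta_i})+\frac{ng^2}4\,\sigma_{ij}\right]\Psi-\frac{g^2}4\binom{n-1}2\sigma_0\,\Psi=g\,\p_L\Psi\;.
\ee
For $n=2$, with $\theta_{21}=2\psi$ and $\Psi=\chi$, this reads
\be \label{Gell}
\cG_L\chi:=\left[\p_\psi^2+4g\rho(2\psi)\,\p_\psi+2g^2\sigma(2\psi)\right]\chi=4g\,\p_L\chi\;.
\ee
For $n=4$ we form the same combinations as in subsection \ref{Red}. For a pair $i<j$, write $\rho_\pm=\rho(\al_i\pm\al_j)$ and $\sigma_\pm=\sigma(\al_i\pm\al_j)$, and let $Q^\pm_{ij}=g\rho_\pm(\p_{\al_i}\pm\p_{\al_j})+g^2\sigma_\pm$. The system becomes
\be \label{sysell}
\left(\p_{\al_i}\p_{\al_j}+Q^+_{ij}-Q^-_{ij}\right)\Psi=0\;,\qquad
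\cH_L\Psi:=\Big[\sum_i\p_{\al_i}^2+2\sum_{i<j}(Q^+_{ij}+Q^-_{ij})-3g^2\sigma_0\Big]\Psi=4g\,\p_L\Psi\;.
\ee

Now take $\cK_L=\prod_i|\vt(\al_i+\psi)\,\vt(\al_i-\psi)|^{-g}$, and define
\be \nn
s_i=\rho(\al_i+\psi)+\rho(\al_i-\psi)\;,\quad d_i=\rho(\al_i+\psi)-\rho(\al_i-\psi)\;,\quad \Sigma_i=\sigma(\al_i+\psi)+\sigma(\al_i-\psi)\;.
\ee
The derivatives of $\log\cK_L$ with respect to $\al_i$, $\psi$ and $L$ are $-gs_i$, $-g\sum_id_i$ and $-\frac g2\sum_i\Sigma_i$. Apply (\ref{three}) to the triples
\be \nn
(\al_i\pm\psi,\ \al_j\mp\psi,\ -\al_i-\al_j)\;,\qquad(\al_i\pm\psi,\ -\al_j\mp\psi,\ \al_j-\al_i)\;,\qquad(\al_i+\psi,\ \psi-\al_i,\ -2\psi)\;.
\ee
Sum each of the first two over both signs, and take the difference and the sum of the results. Together with the third triple, this gives
\begin{align}
s_is_j-\rho_+(s_i+s_j)+\rho_-(s_i-s_j)&=\sigma_--\sigma_+\;, \label{ida}\\
d_id_j+\rho_+(s_i+s_j)+\rho_-(s_i-s_j)&=\Sigma_i+\Sigma_j+\sigma_++\sigma_--2\sigma_0\;, \label{idb}\\
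s_i^2-d_i^2+4\rho(2\psi)\,d_i&=2\Sigma_i+2\sigma(2\psi)-2\sigma_0\;. \label{idc}
\end{align}

Equation (\ref{ida}) says that $\cK_L$ satisfies the three mixed equations in (\ref{sysell}). For the remaining one, the second derivatives of $\log\cK_L$ cancel between $\sum_i\p^2_{\al_i}$ and $\p_\psi^2$, which leaves
\begin{align}
\frac{(\cH_L-\cG_L-4g\,\p_L)\cK_L}{g^2\,\cK_L}={}&\sum_i\left[s_i^2-d_i^2+4\rho(2\psi)d_i+2\Sigma_i\right]-2\sigma(2\psi)-3\sigma_0 \nn\\
&-2\sum_{i<j}\left[d_id_j+\rho_+(s_i+s_j)+\rho_-(s_i-s_j)-\sigma_+-\sigma_-\right]\;. \nn
\end{align}
By (\ref{idb}) and (\ref{idc}) this simplifies to
\be \label{ellkernel}
(\cH_L-\cG_L-4g\,\p_L)\,\cK_L=g^2\left[4\sigma(2\psi)+3\sigma_0\right]\cK_L\;.
\ee

Finally, let $\Omega=\vt'(0)^{3g/2}\,\vt(2\psi)^{2g}$. The operator $\cG_L$ is formally self-adjoint for this weight, and the heat equation gives $4g\,\p_L\log\Omega=g^2[4\sigma(2\psi)+3\sigma_0]$. Combining (\ref{Gell}) and (\ref{ellkernel}), we get
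\be
(\cH_L-4g\,\p_L)(\cK_L\,\chi\,\Omega)=\p_\psi\left[\Omega\left(\chi\,\p_\psi\cK_L-\cK_L\,\p_\psi\chi\right)\right]\;.
\ee
The boundary terms vanish for the reasons given after (\ref{Ia}). So $\Psi=\G(1-g)^{-1}\int\cK_L\chi\,\Omega\,d\psi$ solves (\ref{sysell}). Restoring $\chi=\vt(2\psi)^{-g/2}Z_2$ and the factor $\prod_{i<j}\vt(\theta_{ji})^{g/2}$ gives (\ref{T}).

\end{document}
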